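# A short proof of the non-existence of spherical $m$-stiff configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai, Kurihara and Nozaki proved that $S^{d-1}$ contains no $m$-stiff configuration when $m\ge 6$ is fixed and $d$ is large, or when $d>10$ is fixed and $m$ is large. We prove both statements in four short steps, with no case analysis, and obtain the bound $m\le 3d/2$ for every $d\ge3$. In a separate section we prove their conjecture that no such configuration exists for $d\ge3$ and $m\ge6$. No computer calculation is used.

## 1. Introduction

A finite nonempty set $X\subset S^{d-1}$ is a *spherical $t$-design* if every polynomial of degree at most $t$ has the same mean over $X$ as over the sphere. It is *$m$-stiff* if it is a $(2m-1)$-design and, for some unit vector $\xi$, the function $\langle \xi,\cdot\rangle$ takes at most $m$ values on $X$.

### Previous results

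The main theorem of Bannai, Kurihara and Nozaki [BKN] has two parts.

1. For each fixed $m\ge6$, there is no $m$-stiff configuration in $S^{d-1}$ for large $d$.
2. For each fixed $d>10$, there is no $m$-stiff configuration in $S^{d-1}$ for large $m$.

Starting from work of Borodachov [Bo], they show that the zeros of a Gegenbauer polynomial must have rational squares. Part 1 then follows from a result of Bannai and Bannai [BB]. That result uses two Newton polygon computations and the finiteness of integer points on the elliptic curves $Ay^2-Bx^3=2$.

For part 2, they look for a forbidden prime in the denominator of a coefficient of a polynomial studied by Bannai and Damerell [BD]. This takes four parity cases, separate arguments in exceptional dimensions, and Hanson's theorem on prime factors of consecutive integers. The resulting bound on $m$ is about $4d$ for odd $d$, and is superexponential for even $d$.

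They conjecture non-existence for all $d\ge3$ and $m\ge6$. With computer assistance they verify this for $d\le120$, for odd $d\le1999$, and for $m\le10$. I know of no later simplification of their proof and no proof of the conjecture. The recent preprints [De, ND] study irreducibility of Legendre and Jacobi polynomials, which is much more than we need. We do not use them.

### What is new

**Theorem 1.** *Let $d\ge3$.*

*(a) If $S^{d-1}$ contains an $m$-stiff configuration, then $m\le 3d/2$.*

*(b) For each $m\ge6$, there are only finitely many $d$ for which $S^{d-1}$ contains an $m$-stiff configuration.*

This contains the main theorem of [BKN], and Section 2 is its entire proof. Steps 1 and 2 there are the reductions of [BKN], reproved in shorter form. The main simplifications are in Steps 3 and 4.

- For (a), we look at the largest zero instead of the coefficients. Arithmetic forces every zero to satisfy $x^2\le3/4$, and one ratio of moments then gives $m\le3d/2$. This replaces all the cases and Hanson's theorem.
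- For (b), Eisenstein's argument and a symmetry of the polynomial show that two integers differing by $1$ or $3$ are both nearly $\lfloor m/2\rfloor$-th powers. No Newton polygons or elliptic curves are needed.

Apart from textbook facts about Gegenbauer polynomials, the only outside input is the following classical theorem. It is used only in the last line of the proof of (b).

**Thue's theorem** ([Th]; see [Mo, Ch. 22]). *If $n\ge3$ and $A,B,c$ are nonzero integers, then $Ay^n-Bz^n=c$ has finitely many integer solutions.*

Section 3 is not needed for Theorem 1. It proves the conjecture.

**Theorem 2.** *For $d\ge3$ and $m\ge6$, there is no $m$-stiff configuration in $S^{d-1}$.*

For $m\ge8$ the proof of Theorem 2 needs no Diophantine theorem at all, only valuations at $2$, $3$ and $7$. For $m=6,7$ it uses a theorem of Delone and Nagell, stated in §3.4.

We write $v_p$, or $v$ when the prime is clear, for the $p$-adic valuation. Recall that $v_p(N!)\le (N-1)/(p-1)$ for $N\ge1$.

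## 2. Proof of Theorem 1

We may assume $m\ge2$. The distribution of $\langle\xi,\cdot\rangle$ on the sphere is the probability measure $\mu$ on $[-1,1]$ with density proportional to $(1-x^2)^{(d-3)/2}$. Its odd moments vanish, and
$$\int x^{2k}\,d\mu=\frac{1\cdot3\cdots(2k-1)}{d(d+2)\cdots(d+2k-2)}.\tag{1}$$

Let $P$ be the monic orthogonal polynomial of degree $m$ for $\mu$. By [Sz, §§3.3, 4.7], it has rational coefficients, has the parity of $m$, has $m$ simple zeros in $(-1,1)$, and satisfies
$$(1-x^2)P''-(d-1)xP'+m(m+d-2)P=0.\tag{2}$$

Put $n=\lfloor m/2\rfloor$. Let $c=1$ if $m$ is even and $c=3$ if $m$ is odd, and put $h=d+2n+c-3$. Comparing coefficients in (2) shows that $P$ is a constant multiple of $x^mS_h(x^{-2})$, where
$$S_h(T)=\sum_{r=0}^n(-1)^ru_rT^{n-r},\qquad u_r=\binom nr\frac{h(h+2)\cdots(h+2r-2)}{c(c+2)\cdots(c+2r-2)}.\tag{3}$$

Formula (3) makes sense for every $h$, and Pfaff's transformation reads
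$$S_{c-h}(1-T)=(-1)^nS_h(T).\tag{4}$$
To see this, first take $0<h<c$. Then $S_h(T)=\mathbb E(T-Y)^n$, where $Y$ has the beta distribution with parameters $h/2$ and $(c-h)/2$. Replacing $h$ by $c-h$ replaces $Y$ by $1-Y$, which gives (4). Both sides are polynomials in $h$, so (4) holds for all $h$.

Now suppose that $X\subset S^{d-1}$ is $m$-stiff.

### Step 1. The roots of $S_h$ are rational.

Let $x_1,\dots,x_k$, with $k\le m$, be the values of $\langle\xi,\cdot\rangle$ on $X$. Let $\lambda_i\in\mathbb Q_{>0}$ be the proportion of points with value $x_i$. The design property gives
$$\int f\,d\mu=\sum_i\lambda_if(x_i)\qquad(\deg f\le2m-1).\tag{5}$$
Put $Q=\prod_i(x-x_i)$. Since $\int Q^2\,d\mu>0$, (5) forces $k=m$. It then shows that $Q$ is orthogonal to all polynomials of lower degree, so $Q=P$.

The polynomial $R=(1-x^2)P'+mxP$ has degree at most $m-1$. For $\deg q\le m-2$, integration by parts gives
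$$\int Rq\,d\mu=\int P\cdot\big((m+d-1)xq-(1-x^2)q'\big)\,d\mu=0.$$
Hence, by (5),
$$\lambda_i(1-x_i^2)P'(x_i)^2=\int R\,\frac{P}{x-x_i}\,d\mu=\int R\,x^{m-1}\,d\mu\in\mathbb Q.$$
So Sonin's function $E=(1-x^2)P'^2+m(m+d-2)P^2\in\mathbb Q[x]$ takes a rational value at $x_i$.

Every algebraic conjugate $x'$ of $x_i$ therefore satisfies $E(x')=E(x_i)$, and $x'$ is real because it is a zero of $P$. But $E$ is even, and (2) gives $E'=2(d-2)xP'^2$, so $E$ is strictly increasing on $[0,\infty)$. Thus $x'=\pm x_i$, and $x_i^2\in\mathbb Q$. The roots of $S_h$ are the numbers $x_i^{-2}$ with $x_i\ne0$.

### Step 2. Every root $t$ of $S_h$ satisfies $ct\in\mathbb Z$.

Fix a prime $p$. Since $1=\sum_{r\ge1}(-1)^{r-1}u_rt^{-r}$, some $r\ge1$ has $r\,v_p(t)\ge v_p(u_r)$. The denominator in (3) is odd and divides $(2r+c-2)!$. So $v_2(t)\ge0$, and for odd $p$,
$$v_p(t)\ge-\frac{2r+c-3}{r(p-1)}.$$
The right side exceeds $-1$ unless $p=c=3$, when it equals $-1$.

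### Step 3. Proof of (a).

If $x_i\neq0$, then $x_i^{-2}$ exceeds $1$ and lies in $\frac13\mathbb Z$. Hence $x_i^2\le3/4$ for all $i$. By (1) and (5),
$$\frac{2m-3}{2m+d-4}=\frac{\sum_i\lambda_ix_i^{2m-2}}{\sum_i\lambda_ix_i^{2m-4}}\le\frac34 .$$
This rearranges to $m\le3d/2$.

### Step 4. Proof of (b).

Let $t$ be a root of $S_h$, and let $p>m$ be a prime dividing $h$. No other factor in (3) is divisible by $p$, so $v_p(u_r)=v_p(h)>0$ for $1\le r\le n$. The equation
$$t^n=u_1t^{n-1}-u_2t^{n-2}+\dots\pm u_n$$
shows that $v_p(t)>0$. The last term on the right then has strictly smaller valuation than the others, so $v_p(h)=n\,v_p(t)$.

By (4), the same argument applies to $c-h$ and the root $1-t$. Thus every prime $p>m$ occurs in the positive integers $h$ and $h-c$ with exponent divisible by $n$. We can therefore write $h=Ay^n$ and $h-c=Bz^n$, where $y,z$ are integers and $A,B$ are positive divisors of $(m!)^{n-1}$. Then
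$$Ay^n-Bz^n=c.$$
For fixed $m\ge6$ we have $n\ge3$, and there are finitely many pairs $(A,B)$. Thue's theorem leaves finitely many values of $h$, and hence of $d$. ∎

## 3. Proof of Theorem 2

Suppose that an $m$-stiff configuration exists with $d\ge3$ and $n=\lfloor m/2\rfloor\ge3$. From now on, $h$ may denote either element of
$$H=\{\,d+2n+c-3,\ \ 3-d-2n\,\},$$
and $h'=c-h$ denotes the other.

By Step 1 and (4), $S_h$ has $n$ distinct rational roots $t_j\ne0,1$, and the roots of $S_{h'}$ are the numbers $1-t_j$. The $u_r$ are the elementary symmetric functions of the $t_j$, and they are nonzero by (3). By Step 2, all $t_j$ and $u_r$ are $p$-integral unless $p=c=3$.

We use the basic fact behind Newton polygons. If $v(t_1)\le\dots\le v(t_n)$, then
$$v(u_r)\ge v(t_1)+\dots+v(t_r),\tag{6}$$
with equality when $r=0$, $r=n$, or $v(t_r)<v(t_{r+1})$.

### 3.1. Roots cannot be $p$-adically close

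The first lemma applies the idea of the $p$-adic Rolle theorem to the hypergeometric equation.

**Lemma 3.** *Let $p$ be a prime, and suppose that $h$ is even if $p=2$. Let $t$ be a $p$-integral root of $S_h$ with $t\not\equiv1\pmod p$. Then every other root $t'$ satisfies $v_p(t/t'-1)<v_p(2p)$.*

*Proof.* The polynomial $F(z)=\sum_r(-1)^ru_rz^r$ has the simple zeros $1/t_j$. By (3),
$$2z(1-z)F''+\big(c-(h-2n+2)z\big)F'+nhF=0.$$
Put $g_k=t^{-k}F^{(k)}(1/t)$. Differentiating $k$ times gives
$$2(1-t)g_{k+2}=\big((c+2k)t-(h-2n+2+4k)\big)g_{k+1}+(n-k)(h+2k)g_k.$$
After division by $2(1-t)$, the coefficients on the right are $p$-integral. For $p=2$ this uses that $t$ and $h$ are even. Since $g_0=0$ and $g_1\ne0$, every $g_k/g_1$ is $p$-integral.

Put $\delta=t/t'-1$. Taylor's formula gives
$$0=\frac{F(1/t')}{g_1\delta}=1+\sum_{k\ge2}\frac{g_k}{g_1}\,\frac{\delta^{k-1}}{k!}.$$
If $v_p(\delta)\ge v_p(2p)$, then $v_p(\delta)>1/(p-1)$, so every term of the sum has positive valuation. This is impossible. ∎

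**Lemma 4.** *Let $p$ be an odd prime and $0\le i<n$. Suppose that all $u_r$ are $p$-integral, that $v(u_i)=0$, and that $v(u_r)\ge v(u_n)>0$ for $i<r\le n$. Then $n-i$ divides both $v(u_n)$ and $p-1$.*

*Proof.* Put $k=n-i$. The Newton polygon shows that exactly $k$ roots have positive valuation, and that this valuation is $q=v(u_n)/k$ for each of them. The roots are rational, so $q$ is an integer.

Modulo $p$, the polynomial $p^{-kq}S_h(p^qT)$ has the form $aT^k+b$ with $ab\ne0$. It vanishes at the $k$ corresponding units $t_j/p^q$, which are distinct modulo $p$ by Lemma 3. So $\mathbb F_p$ contains $k$ distinct $k$-th roots of unity, and $k\mid p-1$. ∎

### 3.2. The prime 2

**Proposition 5.** *We have $n\in\{3,5\}$, and the even element of $H$ is twice an odd number.*

*Proof.* Let $h=-2M$ be the even element of $H$. Put $\tau_j=t_j/2$ and $s_j=v_2(\tau_j)$, ordered so that $s_1\le\dots\le s_n$. The elementary symmetric functions of the $\tau_j$ are
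$$e_r=\frac{u_r}{2^r}=(-1)^r\frac{r!\binom nr\binom Mr}{c(c+2)\cdots(c+2r-2)}.$$
These are $2$-integral, and even for $r\ge2$. So the $\tau_j$ are $2$-integral and at most one is odd. In particular $s_2\ge1$.

By Lemma 3, no ratio of two different $\tau_j$ is $1$ modulo $4$. Hence no three of the $s_j$ are equal. Call $\{r-1,r\}$ a *pair* if $s_{r-1}=s_r$. Distinct pairs are then disjoint.

For $1\le r\le n$ put
$$w_r=v(e_r/e_{r-1})=v(n-r+1)+v(M-r+1)-v(r).$$
If $r=1$ or $s_{r-1}<s_r$, then (6) gives $w_r\ge s_r$. If $\{r-1,r\}$ is a pair, then equality holds in (6) at $r-2$ and at $r$. Therefore
$$w_r<s_r\quad\Longrightarrow\quad\{r-1,r\}\text{ is a pair and }w_{r-1}+w_r=2s_r.\tag{7}$$

*Case 1: $\{n,M\}=\{\alpha,\beta\}$ with $\alpha$ even and $\beta$ odd.* As far as they are defined, $w_1,\dots,w_5$ equal
$$v(\alpha),\quad v(\beta-1)-1,\quad v(\alpha-2),\quad v(\beta-3)-2,\quad v(\alpha-4).$$

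Suppose $\beta\equiv3\pmod4$. Then $w_2=0$, so $\{1,2\}$ is a pair and $v(\alpha)=2s_2\ge2$. Hence $w_3=1<s_3$, so $\{2,3\}$ is also a pair, a contradiction.

Suppose $\beta\equiv1\pmod4$. Then $n\ne3$ and $w_4=-1$, so $\{3,4\}$ is a pair and $v(\alpha-2)=2s_4+1\ge3$. Hence $n\ne4$ and $w_5=1<s_5$, so $\{4,5\}$ is also a pair, a contradiction.

*Case 2: $n=2a+\varepsilon$ and $M=2b+\varepsilon$ with $\varepsilon\in\{0,1\}$.* For $1\le k\le a$ and $r=2k+\varepsilon$, we have $w_r=-v(r)\le0<s_r$. By (7), the numbers $\sigma_k=s_{2k+\varepsilon}$ satisfy $1\le\sigma_1<\dots<\sigma_a$ and
$$2\sigma_k=1+v(a-k+1)+v(b-k+1)-v(k).$$

Taking $k=1$ shows that one of $a,b$ is even. If $a\ge2$, then $k=2$ gives $v(a-1)+v(b-1)\ge4$, so the other is $1$ modulo $16$. This excludes $a=3$. It also excludes $a\ge4$, since $k=4$ would give $2\sigma_4=0$. Thus $n\le5$.

Finally, suppose $n=4$. Then $a=2$, $M\equiv2\pmod{32}$, $\sigma_1=1$ and $\sigma_2\ge2$. Lemma 3 gives $\tau_1/\tau_2\equiv-1\pmod4$, so
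$$e_2=\tau_1\tau_2+(\tau_1+\tau_2)(\tau_3+\tau_4)+\tau_3\tau_4\equiv\tau_1\tau_2\equiv-4\pmod{16}.$$
But $e_2=6M(M-1)/(c(c+2))\equiv4\pmod{16}$ for both values of $c$. So $n\in\{3,5\}$, and $M$ is odd. ∎

Only $m=6,7,10,11$ remain.

### 3.3. The cases $m=10$ and $m=11$

**Let $m=10$**, so $n=5$ and $c=1$. Take $p=3$.

The number $u_2=\frac{10}3h(h+2)$ is an integer, and $h+2\equiv-h'\pmod 3$. So we may choose $h\in H$ divisible by $3$. Integrality of $u_5=h(h+2)\cdots(h+8)/945$ then gives $27\mid h(h+6)$. Hence $9$ divides $h$ or $h'+2=9-(h+6)$.

After possibly exchanging $h$ and $h'$, we have $\ell=v(h+2i)\ge2$ for some $i\in\{0,1\}$. By (3), the valuations of $u_1,\dots,u_5$ are
$$(\ell,\ell-1,\ell-1,\ell,\ell-2)\ \text{ if }i=0,\qquad(0,\ell-1,\ell-1,\ell-1,\ell-2)\ \text{ if }i=1.$$
If $\ell>2$, Lemma 4 says that $5-i$ divides $2$, which is false. If $\ell=2$, all five roots are $3$-adic units, and
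$$0\equiv u_4^2-2u_3u_5=u_5^2\sum_jt_j^{-2}\equiv5\pmod3,$$
which is also false.

**Let $m=11$**, so $n=5$ and $c=3$. Take $p=7$. Here
$$u_1=\tfrac53h,\qquad u_2=\tfrac23h(h+2),\qquad u_3=\tfrac2{21}h(h+2)(h+4).$$
Since $u_3$ is $7$-integral, $\ell=v(h+2i)\ge1$ for some $i\in\{0,1,2\}$. By (3), $v(u_r)=0$ for $r\le i$, and $v(u_r)\ge v(u_5)=\ell-1$ for $r>i$.

If $\ell\ge2$, Lemma 4 says that $5-i$ divides $6$. So $i=2$, $h\equiv3$, and $S_h\equiv T^3(T^2-5T+3)\pmod7$. The quadratic factor has discriminant $13$, which is not a square modulo $7$. This is impossible because $S_h$ splits.

Thus $u_5$ is a unit for both elements of $H$, so no root is $0$ or $1$ modulo $7$. By Lemma 3 the five roots are distinct modulo $7$. Hence $S_h\equiv(T^6-1)/(T-1)$, which gives $u_1\equiv-1$ and $u_2\equiv1$. But $u_1\equiv-1$ means $h\equiv-2$, and then $u_2\equiv0$, a contradiction.

### 3.4. The cases $m=6$ and $m=7$

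We use the following classical theorem.

**Theorem of Delone and Nagell** ([Na]; see [Mo, Ch. 24]). *Let $c\in\{1,3\}$, and let $A,B$ be positive integers with $\gcd(AB,c)=1$. Then $Ay^3+Bz^3=c$ has at most one solution in nonzero integers, unless $c=3$ and $\{A,B\}=\{1,2\}$.*

Now $n=3$, and
$$(u_1,u_2,u_3)=\begin{cases}\big(3h,\ h(h+2),\ h(h+2)(h+4)/15\big)&\text{if }c=1,\\[2pt] \big(h,\ h(h+2)/5,\ h(h+2)(h+4)/105\big)&\text{if }c=3.\end{cases}$$
Put $D=15$ or $D=105$ accordingly.

If an odd prime $p$ divides $h$, then $v(u_1)$ and $v(u_2)$ are at least $v(u_3)=v(h)-v(D)\ge0$. By Lemma 4 with $i=0$, the number $v(h)-v(D)$ is a multiple of $3$, and it is zero unless $p\equiv1\pmod3$. Together with Proposition 5, this gives
$$H=\{Ay^3,Bz^3\},\qquad Ay^3+Bz^3=c,\qquad 3\nmid yz,$$
where $A$ is an even and $B$ an odd positive divisor of $2D$.

*If $c=1$*, then $5$ divides neither element of $H$. Otherwise $S_h\equiv T^3-u_3\pmod5$ with $u_3$ a unit, and this does not split over $\mathbb F_5$. Since $h$ and $h'$ are coprime, $(A,B)$ is one of
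$$(2,1),\ (2,3),\ (6,1).$$

*If $c=3$*, then $5\mid hh'$, because $u_2$ is $5$-integral and $h+2\equiv-h'\pmod5$. Also $3\nmid hh'$. Otherwise $3$ divides each of $h,h'$ exactly once, so $S_h$ and $S_{h'}$ are $3$-integral with unit constant terms. Every root is then $2$ modulo $3$, contrary to Lemma 3. So $h$ and $h'$ are again coprime, and $(A,B)$ is one of
$$(2,5),\ (10,7),\ (10,1),\ (2,35),\ (14,5),\ (70,1).$$

Since $y^3$ and $z^3$ are $\pm1$ modulo $9$, the pairs $(6,1)$ and $(10,1)$ are impossible. Since cubes are $0$ or $\pm1$ modulo $7$, so are $(2,35)$, $(14,5)$ and $(70,1)$. This leaves
$$(A,B,c)=(2,1,1),\ (2,3,1),\ (2,5,3),\ (10,7,3).$$

In each case $|A-B|=c$, so one of $(y,z)=\pm(1,-1)$ is a solution. By the theorem of Delone and Nagell, it is the only solution in nonzero integers. The positive element $d+3+c$ of $H$ therefore equals $\max(A,B)$, which gives $d=-2,-1,-1,4$ respectively.

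Since $d\ge3$, we must have $d=4$ and $m=7$. But then
$$S_{10}(T)=(T-2)(T^2-8T+8)$$
has irrational roots, contrary to Step 1. This proves Theorem 2. ∎
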